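\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sm}{\mathsf m}
\DeclareMathOperator{\pExp}{Exp}
\DeclareMathOperator{\pLog}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
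\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Integrality and positivity of wreath HLV kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mellit proved that the logarithmic kernel of Hausel, Letellier and Rodriguez-Villegas has polynomial coefficients. We extend this theorem to kernels built from wreath Macdonald polynomials, for every order $r$ and every $r$-core, and further to every finite subgroup of $\SL_2(\C)$. After removal of an explicit plethystic exponential, the coefficients are Laurent polynomials, and they are Schur positive up to explicit signs.
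\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $r\geq1$ and an $r$-core $\gamma$. Let $\cP_\gamma$ be the set of partitions with $r$-core $\gamma$, and write $|\lambda|=|\gamma|+r\,d(\lambda)$. Choose integers $g,n,n'\geq0$, residues $c_1,\dots,c_g\in\Z/r$, and an integer $m_c$ for each $c\in\Z/r$. The subject of this paper is the \emph{wreath HLV kernel}
\begin{equation}\label{eq:omega}
\Omega^\gamma=\sum_{\lambda\in\cP_\gamma}
\frac{\prod_{i=1}^nH_\lambda[X_i]\prod_{j=1}^{n'}H^\vee_\lambda[Y_j]\prod_{i=1}^g\Lambda^{c_i}_\lambda(u_i)\prod_c(\nabla^c_\lambda)^{m_c}}{\Lambda^0_\lambda(1)}\,T^{d(\lambda)},
\end{equation}
where
\begin{gather*}
\Lambda^c_\lambda(u)=\prod_{s\in\lambda,\ h\equiv c}(1-uq^{a+1}t^{-l})\prod_{s\in\lambda,\ h\equiv-c}(1-uq^{-a}t^{l+1}),\\
\nabla^c_\lambda=\prod_{(i,j)\in\lambda/\gamma,\ i-j\equiv c}(-q^it^j).
\end{gather*}
Here $a$, $l$ and $h=a+l+1$ are the arm, leg and hook lengths of the cell $s$, and congruences are modulo $r$. Each $X_i$ and each $Y_j$ is a tuple $X=(X^{(c)})_{c\in\Z/r}$ of sets of variables. The function $H_\lambda[X]$ is Haiman's wreath Macdonald polynomial \cite{Hai03,BF}. Its dual $H_\lambda^\vee[X]$ is obtained by inverting $q,t$ and exchanging $X^{(c)}$ with $X^{(-c)}$.

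Put $m=\sum_cm_c$, and let $\Omega$ be the kernel for $r=1$ with the same $g,n,n',m$. Define $f$ and $\HH$ by
\[
\Omega=\pExp[f],\qquad f=-\frac{\HH}{(1-q)(1-t)}.
\]
If $n'=0$ and $m=g-1$, then after replacing $T$ by $T/u_1\cdots u_g$ these are the kernels of \cite{HLV,CV}. Mellit's theorem \cite{Mel18} says that the coefficients of $\HH$ are then polynomials in $q,t,u_i^{\pm1}$ over $\Z$.

For an $r$-th root of unity $\zeta$, let $f_\zeta$ be obtained from $f$ by the substitution
\begin{equation}\label{eq:twist}
\begin{gathered}
q\mapsto\zeta q,\qquad t\mapsto\zeta^{-1}t,\qquad u_i\mapsto\zeta^{-c_i}u_i,\\
T\mapsto\zeta^{-\sum_ccm_c}T,\qquad X\mapsto\textstyle\bigsqcup_c\zeta^{-c}X^{(c)}.
\end{gathered}
\end{equation}
The last rule is applied to each $X_i$ and $Y_j$, and it multiplies every variable of $X^{(c)}$ by $\zeta^{-c}$. The \emph{reduced kernel} $\KK^\gamma$ is defined by
\begin{equation}\label{eq:reduced}
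\Omega^\gamma=\pExp\Bigl[\frac1r\sum_{\zeta^r=1}f_\zeta\Bigr]\cdot\KK^\gamma .
\end{equation}
A priori its coefficients are rational functions of $q$ and $t$.

\begin{thm}\label{thm:main}
For all $r,\gamma,g,n,n',c_i,m_c$, the coefficient of $T^d$ in $\KK^\gamma$, multiplied by $(-1)^{(m+1)d}$, is a linear combination of products of Schur functions with coefficients in
\[
\N[q^{\pm1},t^{\pm1},-u_1,\dots,-u_g].
\]
The same holds for $\HH$.
\end{thm}

In particular $(1-q^r)(1-t^r)\pLog\Omega^\emptyset$ has Laurent polynomial coefficients. For $r=1$ this recovers Mellit's theorem, since the summands of his kernel are regular at $q=0$ and at $t=0$. The assertion about $\HH$, which includes the signs predicted in \cite{HLV}, enters as a step of the proof. Theorem \ref{thm:main} is the cyclic case of Theorem \ref{thm:general}, which holds for every finite subgroup $\Gamma\subset\SL_2(\C)$.

For $r=1$ the coefficients of $\HH$ are tied to the cohomology of character varieties \cite{HLV,Mel20}. For $r=2$ and the cores $\emptyset$ and $(1)$, Shu \cite{Shu} introduced kernels of the type \eqref{eq:omega} in a conjectural formula for the mixed Hodge polynomials of $\GL_n\rtimes\langle\sigma\rangle$-character varieties. He pointed out that no character variety is available for $r>2$, and asked whether the combinatorial part of his conjecture nevertheless generalizes. Corollary \ref{cor:covers} gives such a generalization for every $r$ and all cores. Some special wreath kernels can be summed in closed form; see \cite{AW} for formulas of Nekrasov--Okounkov type.

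The proof interprets \eqref{eq:omega} as a series of Euler characteristics on the $\Gamma$-fixed loci of Hilbert schemes. It has two ingredients.

\subsection{Factorization with signs}
Okounkov \cite[\S5.3]{Oko} showed that the Euler characteristics of a factorizable sequence of sheaves form a plethystic exponential, and Thimm \cite{Thi} extended this idea to orbifolds. These are statements about virtual classes. We carry out a similar induction inside the abelian category of perverse coherent sheaves \cite{AB}. There an object supported on the smallest stratum lives in a single cohomological degree, and this determines the signs. The link between semismall maps and perverse coherent sheaves is known; see \cite{Bez,Dum,Xin}. The outcome, a free module over a symmetric algebra, resembles the integrality statements for cohomological Hall algebras and their modules \cite{Efi,You}.

\subsection{Factorization of Procesi bundles}
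By \cite{BF}, the $H_\lambda$ are the characters of the fibres of a Procesi bundle. We need the bundles for different values of $d(\lambda)$ to be compatible. Restriction of Procesi bundles to parabolic subgroups was studied by Losev \cite{Los}. Section \ref{sec:procesi} proves the global form required here.

\begin{rem}
The polynomials in Theorem \ref{thm:main} arise as characters of finite-dimensional representations. We do not identify them with the mixed Hodge polynomials of any space. Corollary \ref{cor:covers} computes the degree of a whole coefficient of $T^d$, but not the degrees of its individual components.
\end{rem}

\section{Notations}
We use the plethystic exponential $\pExp$ and its inverse $\pLog$ in $\lambda$-rings, as in \cite{Mel18}. Let $\A=\C^2$, with coordinates $x,y$. Let $\Gamma\subset\SL_2(\C)$ be a finite subgroup, and put $\Gamma_d=\Gamma^d\rtimes S_d$. Note that $\Gamma$ acts freely on $\A\setminus0$. If $\Gamma$ is cyclic we take it diagonal and let $\TT\subset\GL_2$ be the diagonal torus. Otherwise $\TT$ is the group of scalars. Put $G=\TT\times G'$, where $G'$ is a reductive group acting trivially on $\A$.

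All sheaves and representations carry a parity, and tensor products obey the Koszul sign rule. The character $\ch$ counts odd parts and odd cohomological degrees with a minus sign, so that $\ch\Sym V=\pExp[\ch V]$. It takes values in the representation ring completed with respect to the weight of the scalars. For a character $f$ of $G\times\Gamma$ we write $f^\Gamma$ for its average over $\Gamma$.

Suppose $\Gamma$ is cyclic of order $r$. Write $q\chi$ and $t\chi^{-1}$ for the weights of $x$ and $y$ under $\TT\times\Gamma$. A partition $\lambda$ has cells $(i,j)$ with $0\le i<\lambda_{j+1}$. We identify it with the subscheme of $\A$ whose coordinate ring has the basis $x^iy^j$, $(i,j)\in\lambda$. The \emph{Frobenius characteristic} of a representation $R$ of $\Gamma_d$ is the character of
\[
(R\otimes\mathbf X^{\otimes d})^{\Gamma_d},\qquad \mathbf X=\bigoplus\nolimits_c\chi^{-c}\otimes X^{(c)},
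\]
under $\prod_c\GL(X^{(c)})$, where the $X^{(c)}$ are vector spaces of dimension at least $d$.

For $\lambda\in\cP_\gamma$ with $d(\lambda)=d$, let $\rho_\lambda$ be the irreducible representation of $\Gamma_d$ labelled by the $r$-quotient of $\lambda$, as in \cite[\S7.2]{Hai03}. If $\lambda/\nu$ is a rim hook of size $r$, then $\rho_\nu$ occurs in the restriction of $\rho_\lambda$ to $\Gamma_{d-1}$. If $\lambda/\gamma$ lies in the first row (resp.\ column), then $\rho_\lambda$ is one-dimensional and restricts to the trivial (resp.\ sign) character of $S_d$. Let $\fh$ be the span of $x_1,\dots,x_d$, and let $\geq$ be the dominance order. Then $H_\mu$ is the Frobenius characteristic of the unique class $R$ over $\Q(q,t)$ which contains the trivial representation once and satisfies
\begin{equation}\label{eq:triang}
R\cdot\sum_i(-q)^i\Lambda^i\fh\in\langle\rho_\lambda:\lambda\geq\mu\rangle,\qquad
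R\cdot\sum_i(-t)^{-i}\Lambda^i\fh\in\langle\rho_\lambda:\lambda\leq\mu\rangle .
\end{equation}

\section{Perverse complexes}\label{sec:perverse}
Let a linear algebraic group $K$ act on a smooth variety $X$. In this section a complex is an object of the bounded derived category of $K$-equivariant coherent sheaves, and open sets are $K$-stable. Put $A^\vee=R\cH om(A,\cO_X)$.

\begin{defn}
A complex $A$ is \emph{perverse} if for all $i$
\[
\codim\Supp\cH^i(A)\geq2i,\qquad\codim\Supp\cH^i(A^\vee)\geq2i-1 .
\]
It is \emph{balanced} if both codimensions are at least $2i$. It is \emph{standard of level $e$} if it is a Cohen--Macaulay sheaf of pure codimension $2e$ (or zero) placed in degree $e$.
\end{defn}

The dual of a standard complex is standard of the same level, so standard complexes are balanced. Balanced complexes are closed under extensions and external products. External products of standard complexes are standard, and the levels add.

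By Deligne's theorem \cite[Theorem 3.10]{AB}, applied to the monotone and comonotone perversity $\lfloor\codim/2\rfloor$, the perverse complexes are the heart of a t-structure. So they form an abelian category, and restriction to an open set is exact. We use two further properties.
\begin{enumerate}
\item[(P1)] Subobjects and morphisms glue along finite open covers. For two open sets this follows from the Mayer--Vietoris triangle, because negative Ext groups between perverse complexes vanish. The general case follows by induction.
\item[(P2)] If $A$ is perverse and $U$ is open, every subobject of $A|_U$ extends to a subobject of $A$. Indeed, the inclusion extends to a morphism of complexes $A'\to A$ by \cite[\S2]{AB}, and we take the image of the zeroth perverse cohomology of $A'$.
\end{enumerate}

By a \emph{filtration} of a perverse complex we mean a finite increasing filtration by subobjects, indexed by real numbers, whose graded pieces are balanced.

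\begin{lem}\label{lem:product}
If $A_1,\dots,A_k$ are filtered, then the subobjects
\[
F_c=\sum_{a_1+\dots+a_k\leq c}F_{a_1}A_1\boxtimes\dots\boxtimes F_{a_k}A_k
\]
form a filtration of $A_1\boxtimes\dots\boxtimes A_k$ with associated graded $\gr A_1\boxtimes\dots\boxtimes\gr A_k$. This construction is associative.
\end{lem}
\begin{proof}
External product with a balanced complex takes a short exact sequence of balanced complexes to a distinguished triangle of balanced complexes, which is again a short exact sequence. Hence the terms of the sum are subobjects, and there is an epimorphism
\[
\bigoplus_{a_1+\dots+a_k=c}\boxtimes_i\gr_{a_i}A_i\longrightarrow\gr_c .
\]
Fix a tuple $(a_i)$ with sum $c$. The projection to $\boxtimes_i(A_i/F_{<a_i}A_i)$ kills all other terms of $F_c$, and it embeds $\boxtimes_i\gr_{a_i}A_i$. So the epimorphism is an isomorphism. Finally, $F$ is contained in the filtration obtained from any bracketing. The inclusion is an isomorphism on $\gr$, so the two filtrations agree.
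\end{proof}

\begin{lem}[Extension over an orbit]\label{lem:extension}
Let $Z\subset X$ be a closed $K$-orbit of codimension $2d$, and put $U=X\setminus Z$. Let $A$ be perverse, and let $B=\bigoplus_cB_c$ be a graded finite direct sum of standard complexes of levels less than $d$. Suppose $A|_U$ has a filtration and an isomorphism $\gr(A|_U)\cong B|_U$. Then these extend to a filtration of $A$ and an isomorphism
\[
\gr A\cong B\oplus L,
\]
where $L$ is standard of level $d$ and supported on $Z$. If a finite group commuting with $K$ acts on all the data, the extension can be chosen equivariant.
\end{lem}
\begin{proof}
Let $C$ be perverse and supported on $Z$. Each $\cH^i(C)$ is an iterated extension of equivariant vector bundles on $Z$, so it is Cohen--Macaulay of codimension $2d$. If it is nonzero, then so is $\cH^{2d-i}(C^\vee)$. The perversity conditions give $2d\geq2i$ and $2d\geq2(2d-i)-1$, that is, $i=d$. Thus $C$ is standard of level $d$. Comparing degrees, we get
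\[
\Hom(B,C)=0,\qquad\Hom(C,B)=\Hom(B^\vee,C^\vee)=0 .
\]
So $B_c$ has no nonzero subobject or quotient supported on $Z$.

If $A|_U=0$, take $L=A$. Otherwise extend the steps of the filtration to subobjects of $A$ by (P2), the last one to $A$ itself. Replacing each step by the sum of the translates of it and of the earlier steps, we make them nested and invariant. Let $A_c$ be a successive quotient, so that $A_c|_U\cong B_c|_U$. Extend the graph of this isomorphism to an invariant subobject $R\subset A_c\oplus B_c$.

The cokernel of $R\to B_c$ is a quotient of $B_c$ supported on $Z$. The kernel of $R\to A_c$ is a subobject of $B_c$ supported on $Z$. So both vanish. With $R'=\ker(R\to B_c)$ we obtain $R'\subset R\subset A_c$, where $R/R'=B_c$, and where $R'$ and $A_c/R$ are supported on $Z$. Give $R'$, $R/R'$ and $A_c/R$ the indices $c-\varepsilon$, $c$ and $c+\varepsilon$, for a small $\varepsilon>0$.
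\end{proof}

\begin{example}
An ideal $I\subset\cO_\A$ of finite colength is balanced. It has the subobject $(\cO/I)[-1]$, with quotient $\cO$. In $I^\vee$ the two pieces come in the opposite order. In both cases the punctual piece has degree $1$, and so contributes with the same sign.
\end{example}

\section{Decomposition formula}
Let $K=\A\rtimes(G\times\Gamma)$ act diagonally on the powers of $\A$, with the first factor acting by translations. For nonempty finite sets $J,J'$ let $U_{J,J'}\subset\A^{J\sqcup J'}$ be the open set where $z_j\neq z_{j'}$ for all $j\in J$, $j'\in J'$.

\begin{defn}
A \emph{factorizable system} $A$ assigns to each nonempty finite set $J$ a balanced $K$-equivariant complex $A_J$ on $\A^J$, functorially in bijections. It is equipped with isomorphisms $A_{J\sqcup J'}\cong A_J\boxtimes A_{J'}$ over $U_{J,J'}$, which are functorial, commutative and associative.
\end{defn}

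Suppose that for each $J$ we are given, functorially, a standard complex $L_J$ of level $|J|-1$ supported on the diagonal $\A\subset\A^J$. Put
\begin{equation}\label{eq:sym}
(\Sym L)_J=\bigoplus_{\{J_1,\dots,J_k\}}L_{J_1}\boxtimes\dots\boxtimes L_{J_k},
\end{equation}
where the sum is over the set partitions of $J$. This is a factorizable system, because a summand with a block meeting both $J$ and $J'$ vanishes on $U_{J,J'}$.

\begin{thm}\label{thm:decomp}
Let $A$ be a factorizable system. The $A_J$ have filtrations, respected by bijections and by the factorization isomorphisms, such that $\gr A\cong\Sym L$ as graded factorizable systems, for some graded $L$ as above.
\end{thm}
\begin{proof}
Suppose that the filtrations, the complexes $L$ and the isomorphisms have been constructed for sets of size less than $b$, and let $|J|=b$. The sum $B$ of the terms of \eqref{eq:sym} with $k\geq2$ is already defined. Its summands are standard of levels $b-k<b-1$.

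The sets $U_{J',J''}$ with $J=J'\sqcup J''$ cover the complement of the diagonal. On each of them Lemma \ref{lem:product} gives a filtration of $A_J$ and an isomorphism $\gr A_J\cong B$. Take two such sets, and let $\{J_i\}$ be the common refinement of the two partitions of $J$. On the intersection we have $A_J\cong\boxtimes_iA_{J_i}$. By associativity, commutativity and the induction hypothesis, both structures coincide there with the one coming from this product. By (P1) they glue, and the result is invariant under permutations of $J$.

The diagonal is a $K$-orbit of codimension $2(b-1)$. So Lemma \ref{lem:extension} extends the filtration to $\A^J$ and defines $L_J$. We transport these to the other sets of size $b$. Compatibility with factorization holds by construction.
\end{proof}

\section{Decomposition formula II}
We now pass from $\A$ to its quotient by $\Gamma$. For finite sets $I$ and $J\neq\emptyset$ let $U^\Gamma_{I,J}\subset\A^{I\sqcup J}$ be the open set where
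\[
z_j\neq0,\qquad z_j\notin\Gamma z_i,\qquad z_j\neq\sigma z_{j'}\qquad(i\in I,\ j,j'\in J,\ 1\neq\sigma\in\Gamma).
\]
It is stable under $G\times\Gamma^I\times\Gamma$, where the last factor acts diagonally on $\A^J$.

\begin{defn}
A \emph{module} $M$ over a factorizable system $A$ assigns to each finite set $I$, possibly empty, a balanced $G$-equivariant complex $M_I$ on $\A^I$ with an action of $\Gamma^I$, functorially in bijections. It is equipped with isomorphisms $M_{I\sqcup J}\cong M_I\boxtimes A_J$ over $U^\Gamma_{I,J}$. These are functorial and $G\times\Gamma^I\times\Gamma$-equivariant, and the two resulting isomorphisms $M_{I\sqcup J\sqcup J'}\cong M_I\boxtimes A_J\boxtimes A_{J'}$ agree.
\end{defn}

Suppose that for each $I$ we are given, functorially, a $G\times\Gamma^I$-equivariant standard complex $C_I$ of level $|I|$ supported at $0\in\A^I$. Put $\bar L_J=\Ind_\Gamma^{\Gamma^J}L_J$, the sum of the translates of $L_J$ indexed by $\Gamma^J/\Gamma$. Then
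\begin{equation}\label{eq:free}
(\Sym(L;C))_I=\bigoplus_{I_0,\{J_1,\dots,J_k\}}C_{I_0}\boxtimes\bar L_{J_1}\boxtimes\dots\boxtimes\bar L_{J_k}
\end{equation}
is a module over $\Sym L$. Here the sum is over subsets $I_0\subset I$ and set partitions of $I\setminus I_0$. Indeed, a summand survives on $U^\Gamma_{I,J}$ only if $J$ is a union of blocks, and for these blocks only the trivial translate survives.

\begin{thm}\label{thm:decomp2}
Let $A$ be filtered as in Theorem \ref{thm:decomp}, and let $M$ be a module over $A$. The $M_I$ have filtrations, respected by all the structure, such that $\gr M\cong\Sym(L;C)$ as graded modules, for some graded $C$ as above.
\end{thm}
\begin{proof}
We use Section \ref{sec:perverse} with the group $G$. Put $C_\emptyset=M_\emptyset$ and induct on $d=|I|$. The sum $B$ of the terms of \eqref{eq:free} with $k\geq1$ is already defined, and its summands are standard of levels $d-k<d$. The open sets $\sigma U^\Gamma_{I\setminus J,J}$, for $\sigma\in\Gamma^I$ and $\emptyset\neq J\subset I$, cover $\A^I\setminus0$. On each of them Lemma \ref{lem:product} and transport by $\sigma$ give a filtration of $M_I$ and an isomorphism $\gr M_I\cong B$. We claim that near a point $z$ this structure does not depend on the chart $(\sigma,J)$ containing $z$.

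Let $I_0=\{i:z_i=0\}$. Divide the other indices into blocks $J_1,\dots,J_k$ according to the $\Gamma$-orbit of $z_i$. Then $J$ is a union of blocks, and $\sigma^{-1}z$ is constant on each block in $J$. Multiplying $\sigma$ by an element of $\Gamma^{I\setminus J}$ changes neither the chart nor the structure. So we may assume that $\sigma^{-1}z$ is constant on every block. In a $G$-stable neighbourhood of $\sigma^{-1}z$ we then have
\begin{equation}\label{eq:local}
M_I\cong M_{I_0}\boxtimes A_{J_1}\boxtimes\dots\boxtimes A_{J_k},
\end{equation}
and this isomorphism does not depend on how the blocks are split off. By induction the structure given by the chart is the transport by $\sigma$ of the product structure on \eqref{eq:local}. In particular it does not depend on $J$.

Two choices of $\sigma$ differ by an element of $\Gamma^{I_0}\times\Gamma^k$. The isomorphism \eqref{eq:local} is equivariant for this group, as one sees for the $i$-th copy of $\Gamma$ by splitting off $J_i$ first. The product structure is also invariant. This proves the claim.

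By (P1) the structures glue over $\A^I\setminus0$, and the result is invariant under $\Gamma^I$ and under permutations of $I$. Lemma \ref{lem:extension} with $Z=\{0\}$ completes the induction step.
\end{proof}

Write $A_b$, $M_d$, and so on, for the values on $\{1,\dots,b\}$ and $\{1,\dots,d\}$.

\begin{cor}\label{cor:characters}
There are finite-dimensional representations $V_b$ of $G\times\Gamma$ and $W_d$ of $G$ such that, with $f=-\ch\C[x,y]\cdot\sum_{b\geq1}\ch V_b\,(-T)^b$,
\begin{align*}
1+\sum_{b\geq1}\ch H^*(\A^b,A_b)^{S_b}\,T^b&=\pExp[f],\\
\sum_{d\geq0}\ch H^*(\A^d,M_d)^{\Gamma_d}\,T^d&=\pExp[f^\Gamma]\cdot\sum_{d\geq0}\ch W_d\,(-T)^d .
\end{align*}
\end{cor}
\begin{proof}
By translation equivariance, $L_b$ is pulled back from a sheaf of finite length on $\A^b/\A$, placed in degree $b-1$. So $H^*(\A^b,L_b)^{S_b}$ is of the form $V_b\otimes\C[x,y]$, in degree $b-1$. Its $\Gamma$-invariant part is $H^*(\A^b,\bar L_b)^{\Gamma_b}$. Put $W_d=H^d(\A^d,C_d)^{\Gamma_d}$. Passing to $\gr$ does not change characters. The invariant cohomology of \eqref{eq:sym}, summed over all sizes, is the graded symmetric algebra on $\bigoplus_bH^*(L_b)^{S_b}$. That of \eqref{eq:free} is the tensor product of $\bigoplus_dW_d[-d]$ with the graded symmetric algebra on $\bigoplus_bH^*(\bar L_b)^{\Gamma_b}$.
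\end{proof}

All these constructions are inductive. If $A$ and $M$ are given only for sets of size at most $N$, the corollary holds modulo $T^{N+1}$.

\section{Procesi bundles}\label{sec:procesi}
\subsection{Fixed loci}
Let $\Hilb_b$ be the Hilbert scheme of $b$ points on $\A$. A \emph{core} is an isolated $\Gamma$-fixed point $\gamma$ of some $\Hilb_b$. For cyclic $\Gamma$ these are the $r$-cores. Fix $\gamma$, and let $\fM_d$ be the variety of $\Gamma$-stable subschemes $Z$ with $\C[Z]\cong\C[\gamma]\oplus\C[\Gamma]^{\oplus d}$ as representations of $\Gamma$. It is a connected quiver variety \cite[\S7.2]{Hai03}, \cite{CB}. The Hilbert--Chow map $\pi:\fM_d\to\A^d/\Gamma_d$ is a projective symplectic resolution, and therefore semismall \cite[Lemma 2.11]{Kal}.

A \emph{Procesi bundle} is a $\TT$-equivariant vector bundle $Q$ on $\fM_d$ with a compatible action of $\C[\A^d]\rtimes\Gamma_d$, in which invariant functions act through $\pi$, such that
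\[
Q^{\Gamma_d}=\cO,\qquad\Ext^{>0}(Q,Q)=0 .
\]
Procesi bundles exist by \cite{BK}, and the dual of one is again a Procesi bundle. Over the locus of free $\Gamma_d$-orbits $\pi$ is an isomorphism, and there $Q$ is the direct image of $\cO_{\A^d}$, by descent. Thus $Q$ is canonically a subsheaf of the constant sheaf $\C(\A^d)$. The non-free locus has codimension at least $2$ in $\A^d$. So an endomorphism of $Q$ defined over the free locus comes from $\cO_{\A^d}\rtimes\Gamma_d$, and therefore extends. In particular $\End Q=\C[\A^d]\rtimes\Gamma_d$.

We denote by $P_b\subset\C(\A^b)$ Haiman's Procesi bundle on $\Hilb_b$, the direct image of the structure sheaf of the isospectral Hilbert scheme \cite{Hai01}. It is equivariant for all affine transformations of $\A$. Over $U_{J,J'}$ the isospectral Hilbert scheme is the product of those for $J$ and $J'$ \cite[Lemma 3.3.1]{Hai01}.

\subsection{Restriction}
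Let $U=U^\Gamma_{I,J}$ with $|I|=a$, $|J|=b$, and put $\Gamma'=\Gamma_a\times S_b$. Let $\cU_{a,b}\subset\fM_a\times\Hilb_b$ be the preimage of $U/\Gamma'$. The stabilizers in $\Gamma_{a+b}$ of points of $U$ lie in $\Gamma'$, so $U/\Gamma'\to\A^{a+b}/\Gamma_{a+b}$ is \'etale. Its base change to $\A^{a+b}$ is $\Gamma_{a+b}\times^{\Gamma'}U$. Splitting a subscheme according to its support, we see that its base change to $\fM_{a+b}$ is
\[
\iota:\cU_{a,b}\to\fM_{a+b},\qquad(Z,Z')\mapsto Z\sqcup\bigsqcup\nolimits_{\sigma\in\Gamma}\sigma Z' .
\]
Hence $\iota^*Q=\Ind_{\Gamma'}^{\Gamma_{a+b}}\res Q$, where $\res Q$ is the summand lying over $U$. A sequence of Procesi bundles $Q_0,\dots,Q_N$ is \emph{compatible} if
\begin{equation}\label{eq:compatible}
\res Q_{a+b}=Q_a\boxtimes P_b\quad\text{on }\cU_{a,b}\qquad(a+b\leq N).
\end{equation}
This is an equality of subsheaves of $\C(\A^{a+b})$, so associativity and equivariance are automatic.

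\begin{prop}\label{prop:restriction}
Every Procesi bundle $Q_N$ on $\fM_N$ determines Procesi bundles $Q_d$, $d<N$, which satisfy \eqref{eq:compatible} for $b=1$. Either $(Q_d)$ or $(Q_d^\vee)$ is compatible.
\end{prop}
\begin{proof}
Suppose $Q_d$ is given, and put $R=\res Q_d$ on $\cU_{d-1,1}\subset\fM_{d-1}\times\A$. By flat base change, $R$ has no higher self-extensions over an affine open subset of $U/\Gamma'$. Let $\xi$ be $\partial/\partial x_d$ or $\partial/\partial y_d$. Over such a subset, the vanishing of $\Ext^1(R,R)$ lets us lift $\xi$ to an operator $\tilde\xi$ on $R$ satisfying the Leibniz rule. Over the free locus the derivation $\xi$ of $\C(\A^d)$ also preserves $R$, and $\xi-\tilde\xi$ is an endomorphism. As above it extends. Hence $\xi$ preserves $R$.

Consider the sheaf of those elements of $\C(\A^{d-1})[x_d,y_d]$ whose restriction to $\cU_{d-1,1}$ lies in $R$. It is a quasi-coherent extension of $R$ to $\fM_{d-1}\times\A$, because the generic fibre of $\cU_{d-1,1}\to\fM_{d-1}$ lies in the free locus. It is stable under $x_d$, $y_d$ and both derivations. So it equals $Q_{d-1}[x_d,y_d]$ for a subsheaf $Q_{d-1}\subset\C(\A^{d-1})$. The maps $\cU_{d-1,1}\to\fM_{d-1}$ and $U/\Gamma'\to\A^{d-1}/\Gamma_{d-1}$ are faithfully flat. It follows that $Q_{d-1}$ is a Procesi bundle.

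On $\cU_{0,2}$ we have $\res Q_2=\cO\oplus\mathcal L$. The line bundle $\mathcal L$ consists of the anti-invariant functions of order at least $k$ along the exceptional divisor of the blow-up of the diagonal, for some odd $k$. It has degree $k$ on the exceptional curves, and $k=1$ gives $P_2$. The vanishing of $\Ext^1$ forces $H^1(\mathbb P^1,\cO(\pm k))=0$, so $k=\pm1$. Dualizing commutes with restriction and changes the sign of $k$. So assume $k=1$.

Both sides of \eqref{eq:compatible} are locally free, so it suffices to compare them in codimension one. Where $Z'$ is reduced, we order its points and remove them one at a time using the case $b=1$. The remaining locus is an irreducible divisor. At its general point $Z$ is the union of $\gamma$ and $a$ distinct free orbits, and $Z'$ has one double point. Removing these orbits and the simple points of $Z'$ reduces the comparison to $(a,b)=(0,2)$.
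\end{proof}

\subsection{Wreath Macdonald polynomials}
Let $\Gamma$ be cyclic. In the conventions of \eqref{eq:triang}, \cite[Theorem 1.1]{BF} provides a Procesi bundle $Q$ on each $\fM_N$ with the following properties at every fixed point $\mu$:
\begin{enumerate}
\item[(S1)] if $\rho_\lambda$ occurs in the fibre of $Q/\sum_ix_iQ$ at $\mu$, then $\lambda\geq\mu$;
\item[(S2)] if $\rho_\lambda\otimes\det\fh^*$ occurs in the fibre of $Q/\sum_iy_iQ$ at $\mu$, then $\lambda\leq\mu$.
\end{enumerate}

\begin{prop}\label{prop:macdonald}
Let $Q_N$ be this bundle. The sequence $(Q_d)$ of Proposition \ref{prop:restriction} is compatible, and the fibre of $Q_d$ at $\mu$ has Frobenius characteristic $H_\mu$.
\end{prop}
\begin{proof}
Put $\bar Q_d=Q_d/\sum_ix_iQ_d$. Assume that $Q_d$ satisfies (S1), and let $\rho_\lambda$ occur in the fibre of $\bar Q_{d-1}$ at $\mu$. For $s\neq0$ the fibre of $\bar Q_d$ at $\iota(\mu,(0,s))$ is induced from that fibre, so it contains $\rho_{\lambda\cup(1^r)}$. As $s\to0$ these points tend to $\mu\cup(1^r)$. Supports are closed, so $\lambda\cup(1^r)\geq\mu\cup(1^r)$, which means $\lambda\geq\mu$. Thus (S1) passes to $Q_{d-1}$. The same argument, with the point $(s,0)$ and with $r$ cells added to the first row, applies to (S2).

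The locus $x_1=\dots=x_d=0$ lies over a Lagrangian subvariety of $\fM_d$ \cite[\S2.3]{BF}. Since $Q_d$ is locally free, the $x_i$ form a regular sequence on it, and their Koszul complex resolves $\bar Q_d$. By (S1), the $\rho_\lambda$-isotypic part of this complex is exact near $\mu$ unless $\lambda\geq\mu$. This is the first condition in \eqref{eq:triang}. The second follows in the same way from (S2). So the fibres have characteristic $H_\mu$.

It remains to exclude $k=-1$ in the previous proof. In that case the fibre of $\bar Q_2$ at $\iota(\gamma,\{x^2=0,\,y=s\})$ is $\Ind_{S_2}^{\Gamma_2}\operatorname{sgn}$, which contains $\rho_{\gamma\cup(1^{2r})}$. These points tend to $\gamma\cup(2^r)$. Then (S1) gives $\gamma\cup(1^{2r})\geq\gamma\cup(2^r)$, which is false.
\end{proof}

\section{HLV kernels}
\subsection{Arbitrary finite subgroups}
\begin{defn}
A \emph{factorizable pair} consists of $\A\rtimes(G\times\Gamma)$-equivariant vector bundles $E_b$ on $\Hilb_b$, with $E_0=\C$, and $G$-equivariant vector bundles $F_d$ on $\fM_d$, together with isomorphisms
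\begin{itemize}
\item between $E_b\boxtimes E_{b'}$ and the pullback of $E_{b+b'}$, on the locus of disjoint pairs of subschemes;
\item between $F_a\boxtimes E_b$ and $\iota^*F_{a+b}$, on $\cU_{a,b}$.
\end{itemize}
They are required to be equivariant and associative, and the first ones commutative. Here $\Gamma$ acts on $\cU_{a,b}$ through the second factor, and it acts on $\iota^*F_{a+b}$ because $\iota$ is invariant.
\end{defn}

Tensor products and duals of factorizable pairs are factorizable. The factors of an HLV kernel come from two constructions.
\begin{enumerate}
\item[(a)] For a compatible sequence $(Q_d)_{d\le N}$ and an even representation $\mathbf X$ of $G'\times\Gamma$, take
\[
E_b=(P_b\otimes\mathbf X^{\otimes b})^{S_b},\qquad F_d=(Q_d\otimes\mathbf X^{\otimes d})^{\Gamma_d}.
\]
This pair is factorizable up to degree $N$, by \eqref{eq:compatible} and Frobenius reciprocity.
\item[(b)] Let $\cV$ be the tautological bundle or the cotangent bundle of the Hilbert schemes. For a representation $\rho$ of $\Gamma$ put $\cV^\rho=\Hom_\Gamma(\rho,\cV|_{\fM_d})$. Then $\iota^*\cV^\rho=\cV^\rho\boxplus(\cV\otimes\rho^*)$. So the exterior algebras of $\cV\otimes\rho^*$ and $\cV^\rho$, with their natural parity, form a factorizable pair. So do their determinants.
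\end{enumerate}

\begin{thm}\label{thm:general}
Let $\Gamma\subset\SL_2(\C)$ be any finite subgroup, $\gamma$ any core, and $(E,F)$ a factorizable pair. There are finite-dimensional representations $V_b$ of $G\times\Gamma$ and $W_d$ of $G$ such that, with $f=-\ch\C[x,y]\cdot\sum_{b\geq1}\ch V_b\,(-T)^b$,
\begin{align*}
\sum_{b\geq0}\ch H^*(\Hilb_b,E_b)\,T^b&=\pExp[f],\\
\sum_{d\geq0}\ch H^*(\fM_d,F_d)\,T^d&=\pExp[f^\Gamma]\cdot\sum_{d\geq0}\ch W_d\,(-T)^d .
\end{align*}
If the parity on $E_d$ and $F_d$ is a function of $d$ and of the weight under a central torus of $G'$, then the parity on $V_d$ and $W_d$ is given by the same function. If the pair is given only up to degree $N$, the identities hold modulo $T^{N+1}$.
\end{thm}
\begin{proof}
The identities determine $\ch V_b$ and $\ch W_d$, so it is enough to work modulo $T^{N+1}$ for each $N$. Choose a compatible sequence $Q_0,\dots,Q_N$ by Proposition \ref{prop:restriction}. View $F_d\otimes Q_d$ as a sheaf on $\fM_d\times_{\A^d/\Gamma_d}\A^d$, and let $M_d$ be its derived direct image on $\A^d$. Define $A_b$ from $E_b\otimes P_b$ in the same way. Then
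\[
H^*(\A^d,M_d)^{\Gamma_d}=H^*(\fM_d,F_d),\qquad H^*(\A^b,A_b)^{S_b}=H^*(\Hilb_b,E_b).
\]

The direct image of $M_d$ on $\A^d/\Gamma_d$ is $R\pi_*(F_d\otimes Q_d)$. The varieties $\A^d$ and $\fM_d$ have the same dimension and trivial canonical bundles. So by Grothendieck duality the direct image of $M_d^\vee$ is $R\pi_*(F_d\otimes Q_d)^\vee$, up to a character of $G$. Since $\pi$ is semismall, $R^i\pi_*$ of any coherent sheaf has support of codimension at least $2i$. Hence $M_d$ is balanced, and likewise $A_b$.

By \'etale base change, the restriction of $M_{a+b}$ to $U^\Gamma_{I,J}$ is the direct image of
\[
\iota^*F_{a+b}\otimes\res Q_{a+b}\cong(F_a\otimes Q_a)\boxtimes(E_b\otimes P_b).
\]
The same argument applies to $A$ over $U_{J,J'}$. So $A$ is a factorizable system and $M$ is a module over it, and Corollary \ref{cor:characters} gives both identities. The assertion about parity holds because $L_d$ and $C_d$ are sums of subquotients of $A_d$ and $M_d$.
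\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be cyclic of order $r$. Fix $N$ and take the sequence of Proposition \ref{prop:macdonald}. Let $(E,F)$ be the tensor product of the following pairs:
\begin{itemize}
\item for each $X_i$, the pair (a) for $\mathbf X_i$;
\item for each $Y_j$, the dual of the pair (a) for $\mathbf Y_j^*$;
\item for each $i\leq g$, the exterior algebras (b) for the cotangent bundle and $\rho=\chi^{c_i}$, graded by a copy of $\C^*$ with character $u_i$;
\item for each $c$, the $m_c$-th power of the determinants (b) for the tautological bundle and $\rho=\chi^c$, with the line bundle on $\fM_d$ divided by the fixed line on $\fM_0$.
\end{itemize}
Here $G'$ is the product of $(\C^*)^g$ and the groups $\GL(X_i^{(c)})$, $\GL(Y_j^{(c)})$, each of rank at least $N$.

The cotangent space of the Hilbert scheme at $\lambda$ has $\TT$-character $\sum_s(q^{a+1}t^{-l}+q^{-a}t^{l+1})$. The group $\Gamma$ acts on the two terms by $\chi^h$ and $\chi^{-h}$, and the invariant part is the cotangent space of $\fM_d$. By the localization formula (see \cite[\S3]{Hai02}), the second series in Theorem \ref{thm:general} is $\Omega^\gamma$. The first is obtained from $\Omega$ by the substitution \eqref{eq:twist} with $\chi$ in place of $\zeta$. This substitution is a homomorphism of $\lambda$-rings, so it commutes with $\pLog$. Therefore $f^\Gamma=\frac1r\sum_\zeta f_\zeta$, and
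\[
\KK^\gamma=\sum_d\ch W_d\,(-T)^d .
\]
The part of $W_d$ of total degree $e$ in the $u_i$ has parity $e+md$. Decomposing $W_d$ into irreducible representations of $G$ gives the assertion for $\KK^\gamma$. For $r=1$ we have $\HH=\sum_b\ch V_b\,(-T)^b$, and the same argument applies.
\end{proof}

\subsection{Cyclic covers}
Fix $g_0\geq0$ and $k\geq1$, and put $g=rg_0+(r-1)(k-1)$. This is the genus of a cyclic cover of degree $r$ of a curve of genus $g_0$, totally ramified over $2k$ points. Put $q=z^2$, $t=w^2$ and $\kappa_\lambda=\prod_{r\mid h}q^at^l$. Let $\omega$ be the usual involution, applied in each set of variables. Following the pattern of \cite{Shu}, define
\begin{multline*}
\Phi^\gamma=\sum_{\lambda\in\cP_\gamma}
\frac{\prod_{s\in\lambda}(z^{2a+1}-w^{2l+1})^{2g_0}\prod_{r\nmid h}(z^{2a+1}-w^{2l+1})^{2k-2}}{\prod_{r\mid h}(q^{a+1}-t^l)(q^a-t^{l+1})}\\
\times\prod_{j=1}^k\Bigl(\kappa_\lambda H_\lambda[X_j]\,(\omega H^\vee_\lambda)[Y_j]\Bigr)\,T^{d(\lambda)} .
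\end{multline*}
With $u=1/zw$ we have
\[
(z^{2a+1}-w^{2l+1})^2=-u^{-1}q^at^l(1-uq^{a+1}t^{-l})(1-uq^{-a}t^{l+1}).
\]
Exactly $d(\lambda)$ hook lengths are divisible by $r$, and $\prod_sq^at^l=\prod_{(i,j)\in\lambda}q^it^j$. So $\Phi^\gamma$ is obtained from \eqref{eq:omega} as follows. Put $p=g_0+k-1$. Take $n=n'=k$ and all $m_c=p$. Among the $c_i$ take the residue $0$ with multiplicity $g_0$, and every other residue with multiplicity $p$. Then substitute
\begin{equation}\label{eq:special}
u_i\mapsto u,\qquad Y_j\mapsto-Y_j\ \text{(plethystically)},\qquad T\mapsto u^{-g}T,
\end{equation}
and multiply by $\prod_{(i,j)\in\gamma}(-u^{-1}q^it^j)^p$.

Let $\phi_\zeta$ be the image of $f_\zeta$ under \eqref{eq:special}. Put
\[
\Phi_*=\pExp[\phi_1],\qquad\Psi^\gamma=\Phi^\gamma\cdot\pExp\Bigl[-\frac1r\sum_\zeta\phi_\zeta\Bigr].
\]
We have $m=g+k-1$, and $\kappa_\lambda\,\omega H_\lambda^\vee=H_\lambda$ when $r=1$. So $\Phi_*$ is the kernel of \cite{HLV} of genus $g$ with $2k$ punctures, in the variables $\sum_cX_j^{(c)}$ and $\sum_cY_j^{(c)}$.

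For the last part of the next statement, set $T=1$ and substitute $X_j^{(c)}=x'_{jc}+x_{j1}+x_{j2}+\cdots$, and likewise for $Y_j$. Call a monomial \emph{special} if it has the same positive degree in each of the $2k$ groups of variables, and some prime divisor of $r$ divides the exponents of all unprimed variables. Call a monomial \emph{generic} if no special monomial divides it.

\begin{cor}\label{cor:covers}
\begin{enumerate}
\item[(i)] For every $r$-core $\gamma$, the Schur coefficients of $\Psi^\gamma$ lie in $\N[-z,w]$, and all their monomials have even degree.
\item[(ii)] Let $r\geq2$ and $e=2g_0+2k-2>0$. The coefficient of $T^d$ in $\Psi^\emptyset$ has degree exactly $er^2d^2-2kd$ in each of $z$ and $w$.
\item[(iii)] For any $r$-cores $\gamma_1,\dots,\gamma_r$, the coefficient of a generic monomial in $\Phi^{\gamma_1}\cdots\Phi^{\gamma_r}/\Phi_*$ equals its coefficient in $\Psi^{\gamma_1}\cdots\Psi^{\gamma_r}$. In particular it lies in $\N[-z,w]$.
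\end{enumerate}
\end{cor}
\begin{proof}
(i) The sign in Theorem \ref{thm:main} is $(-1)^{(g+k)d}$. It is absorbed by \eqref{eq:special}: the alphabets $-Y_j$ contribute $(-1)^{kd}$, and $u^{-gd}=(-1)^{gd}(-u)^{-gd}$. So the Schur coefficients lie in $\N[q^{\pm1},t^{\pm1},(-u)^{\pm1}]$. As in \cite{Mel18}, we exclude negative exponents by checking regularity at $z=0$ and at $w=0$.

Let $D_\lambda\in\N[q^{\pm1},t^{\pm1}]$ be the $\TT$-character of the fibre of $Q_d\otimes Q_d^\vee$ at $\lambda$. Localization for $\End Q_d=\C[\A^d]\rtimes\Gamma_d$ gives
\[
\sum_{d(\lambda)=d}\frac{\kappa_\lambda D_\lambda}{\prod_{r\mid h}(q^{a+1}-t^l)(q^a-t^{l+1})}=\frac{r^dd!}{(q-1)^d(1-t)^d}.
\]
For real $q>1$ and $t\to0^+$ the right side is bounded. On the left all terms are positive, and the denominators have positive limits. So $\kappa_\lambda D_\lambda$ contains no negative power of $t$. By the symmetric argument it contains none of $q$. Hence $\kappa_\lambda H_\lambda[X]H^\vee_\lambda[Y]$ has coefficients in $\N[q,t]$, and $\Phi^\gamma$ is regular at $z=0$ and at $w=0$.

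The twist \eqref{eq:twist} changes the summands of $\Phi_*$ only by inserting roots of unity into their factors, so the twisted summands are regular there too. Products, Adams operations and averaging preserve regularity. Thus $\Psi^\gamma$ is regular at $z=0$ and at $w=0$.

(ii) The character $D_\lambda$ is invariant under inversion of $q,t$. So the previous argument gives $\deg_qD_\lambda\leq\deg_q\kappa_\lambda$. Since $\sum_s(2a+1)=\sum_i\lambda_i^2$, the summand of $\Phi^\emptyset$ indexed by $\lambda$ has degree at most $e\sum_i\lambda_i^2-2k\,d(\lambda)$ in $z$. Equality holds for $\lambda=(rd)$. Indeed, \eqref{eq:triang} shows that $H_{(rd)}$ is the character of the coinvariant algebra of $\Gamma_d$, up to a monomial and a linear character. The top degree of that algebra is $\sum_{i\le d}(ri-1)=\deg_q\kappa_{(rd)}$. So the coefficient of $T^d$ in $\Phi^\emptyset$ has degree $er^2d^2-2kd$.

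In $\Phi_*$ and its twists, the coefficient of $T^b$ has degree at most $(2g-2+2k)b^2-2kb=erb^2-2kb$. This bound is superadditive in $b$, so it is preserved by $\pLog$, averaging and $\pExp$. For $1\leq b\leq d$ we have $r^2(d-b)^2+rb^2<r^2d^2$, so the exponential factor does not affect the leading term. For $w$, use $\lambda=(1^{rd})$.

(iii) The quotient equals $\Psi^{\gamma_1}\cdots\Psi^{\gamma_r}\pExp[\sum_{\zeta\neq1}\phi_\zeta]$. The series $\phi_\zeta$ is unchanged when any one unprimed variable is multiplied by $\zeta$. So for $\zeta\neq1$ it involves only special monomials. Therefore every nonconstant monomial of the exponential is divisible by a special one.
\end{proof}

\subsection{Example of computation}
Take $r=3$, $\gamma=\emptyset$, $g_0=0$ and $k=2$, and let each set of variables consist of the single element $1$. The partitions with $d(\lambda)=1$ are $(3)$, $(2,1)$ and $(1^3)$. The coefficient of $T$ in $\Psi^\emptyset$ is $(z-w)^2$ times
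\begin{multline*}
\frac{(z^3-w)^2(1+q+q^2)^3}{(q-1)(q^2-t)}+\frac{(z-w)^2(1+q+t)^2(q+t+qt)^2}{(q^2-t)(q-t^2)}\\
+\frac{(z-w^3)^2(1+t+t^2)^3}{(t-1)(t^2-q)}+\frac{27(z-w)^2}{(q-1)(t-1)},
\end{multline*}
where the last term comes from the exponential factor. In terms of the monomial symmetric polynomials $\sm_\mu(q,t)$, this sum equals
\begin{gather*}
\sm_6+4\sm_5+10\sm_4+17\sm_3+24\sm_2+28\sm_1+2\\
+\sm_{41}+5\sm_{31}+2\sm_{22}+16\sm_{21}+36\sm_{11}\\
-2zw\,(\sm_4+4\sm_3+10\sm_2+18\sm_1+25+\sm_{21}+6\sm_{11}).
\end{gather*}
The coefficient thus lies in $\N[-z,w]$ and has degree $14$ in each variable, in agreement with Corollary \ref{cor:covers}.

\end{document}
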